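\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\def\F#1{{\bf F}(#1)}
\def\FF#1#2{{\bf F}_{#1}(#2)}
\def\OO#1#2{{\bf O}_{#1}(#2)}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\Z#1{{\bf Z}(#1)}

\title[Fitting height and nilpotent groups of automorphisms]{On the Fitting height of soluble groups admitting a nilpotent group of automorphisms with few fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a finite nilpotent group acting on a finite soluble group $G$, with no coprimality assumption. We prove that the Fitting height of $G$ is bounded in terms of $|A|$ and $|\cent GA|$, which answers a question of Belyaev and Hartley. More precisely, $G$ has a normal subgroup whose index is bounded in terms of $|A|$ and the rank of $\cent GA$, and whose Fitting height is $O(\ell^2\log \ell)$, where $\ell$ is the composition length of $A$.
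\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Except in Corollary~\ref{cor} and its proof, every group below is finite and soluble.

We study a nilpotent group $A$ acting by automorphisms on a group $G$, where $|A|$ and $|G|$ may have common prime divisors. We ask how large the \textit{Fitting height} $h(G)$ can be when the fixed-point subgroup $\cent GA$ is small. (The notation is collected in Section~\ref{prelim}.)

\begin{theorem}\label{thrmA}
Let $A$ be a finite nilpotent group acting on a finite soluble group $G$. Then $h(G)$ is bounded above by a function of $|A|$ and $|\cent GA|$.
\end{theorem}

A more precise statement requires two further invariants. We write $\ell(A)$ for the number of prime divisors of $|A|$, counted with multiplicity. The \textit{rank} of a group is the least $r$ such that all its subgroups are $r$-generated. For an integer $\ell\geq 0$, we put
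\begin{equation}\label{constants}
\begin{gathered}
d:=2\ell+8,\qquad e:=14+\lfloor 4\log_2 d\rfloor,\qquad \kappa:=(d+1)(e+2),\\
k(\ell):=2\ell(\kappa+1)+4.
\end{gathered}
\end{equation}
Thus $k(\ell)=O(\ell^2\log\ell)$.

\begin{theorem}\label{thrmB}
Let $A$ be a finite nilpotent group acting on a finite soluble group $G$, and let $r$ be the rank of $\cent GA$. Then the index $|G:\FF{k(\ell(A))}G|$ is bounded above by a function of $|A|$ and $r$.
\end{theorem}

When $\gcd(|A|,|G|)=1$, results of this kind are classical. They go back to Thompson~\cite{Th} and Turull~\cite{Tu}. Hartley and Isaacs~\cite{HI} bounded $|G:\FF{2\ell(A)+1}G|$ in terms of $|A|$ and $|\cent GA|$, and Khukhro and Mazurov~\cite{KM} obtained analogues for the rank.

Without coprimality, Dade~\cite{Dade} bounded $h(G)$ by an exponential function of $\ell(A)$ when $A$ is nilpotent and $\cent GA=1$. Bell and Hartley~\cite{BeHa} showed that every non-nilpotent group acts without fixed points on soluble groups of arbitrarily large Fitting height, so Theorem~\ref{thrmA} holds for nilpotent groups $A$ and for no others. The question of whether it does hold for them goes back to Belyaev and Hartley, see~\cite{BH} and the survey~\cite{Kh13}; the cyclic case corresponds to Problem~13.8(a) of the Kourovka Notebook. That case was settled by Hartley and Turau~\cite{HT} for prime power order, and by Khukhro first for two primes~\cite{Kh15} and then in general~\cite{Kh25}. For bounds in terms of the trivial $A$-composition factors of $G$, under further hypotheses on the action, see~\cite{EG,GE}. As far as we know, the problem was open for non-cyclic $A$.

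There are two obstacles. The inequality $|\cent{G/N}A|\leq|\cent GA|$, valid for cyclic $A$, fails in general. Moreover, $A$ need not normalise a Sylow system of $G$, so the $A$-invariant towers of~\cite{Tu} need not exist. Our proof does not use Dade's theorem. In fact, when $\cent GA=1$, applying Theorem~\ref{thrmB} to the direct powers of $G$ gives $h(G)\leq k(\ell(A))$.

The function $k(\ell)$ cannot be replaced by anything smaller than $\ell$ (Example~\ref{ex2}). We do not expect our value to be optimal, and we propose the following.

\begin{conjecture}
Theorem~$\ref{thrmB}$ holds with $k$ replaced by a linear function.
\end{conjecture}

Following Casolo, Jabara and Spiga~\cite{CJS}, we work with towers. They bound the length of a tower by sorting its terms according to primes, and then deleting terms until what is left is controlled by a Hall subgroup. One of our steps (Lemma~\ref{count}) is an analogous count for towers of chief factors (Definition~\ref{tower}) and a random conjugate of $A$. We sort the terms on which this conjugate misbehaves according to a prime $q$, and we delete terms until what is left yields a chain of subgroups in a Sylow $q$-subgroup of $A$. The outcome is a statement in the spirit of the coprime dimension estimates in~\cite{HI}. It makes no assumption on centralisers.

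\begin{theorem}\label{thrmC}
Let $A$ be a nilpotent subgroup of a finite soluble group $G$, and let $(V_1,\ldots,V_t)$ be a chief tower of $G$, where $V_j$ has characteristic $p_j$. Then
\[
\dim\cent{V_j}{A_{p_j'}}\geq \frac{\dim V_j}{4|A|}
\]
for all but at most $k(\ell(A))-3$ indices $j$.
\end{theorem}

Theorem~\ref{thrmB} also has a consequence for infinite groups.

\begin{corollary}\label{cor}
Let $G$ be a periodic locally soluble group with a finite nilpotent subgroup $A$ such that $\cent GA$ has finite rank. Then $G$ has a subgroup of finite index having a normal series of length at most $k(\ell(A))$ with locally nilpotent factors.
\end{corollary}

Section~\ref{prelim} contains the notation and some lemmas on ranks and on linear groups. Chief towers are studied in Section~\ref{towers}, and Theorem~\ref{thrmC} is proved in Section~\ref{sectionC}. In Section~\ref{sectionB} we deduce the remaining results and give two examples.

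\section{Notation and preliminary results}\label{prelim}

We write $\F G$ for the Fitting subgroup of $G$, $\FF iG$ for the terms of the Fitting series (with $\FF0G=1$), $G^{(i)}$ for the terms of the derived series, $\Z G$ for the centre and $\Phi(G)$ for the Frattini subgroup. For $A$ nilpotent and $p$ prime, $A=A_p\times A_{p'}$ is the decomposition into a $p$-group and a $p'$-group. A quantity is \textit{$(a,b)$-bounded} if it is at most some function of $a$ and $b$. An element \textit{moves} a vector if it does not fix it. Probabilities and averages over a finite group refer to the uniform distribution.

We first list the known results that we need.

\begin{lemma}\label{known}
\begin{enumerate}
\item If $B$ acts on $G$ and $N$ is a $B$-invariant normal subgroup with $\gcd(|B|,|N|)=1$, then $\cent{G/N}B=\cent GBN/N$ and $[N,B,B]=[N,B]$.
\item If all Sylow subgroups of $G$ have rank at most $s$, then $G$ has rank at most $s+1$.
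\item A $p$-group of automorphisms of an abelian $p$-group of rank $s$ has $s$-bounded rank.
\item Every $p$-group $O$ has a characteristic subgroup $T$ (a critical subgroup) such that $T/\Z T$ is elementary abelian and every non-identity $p'$-automorphism of $O$ acts non-trivially on $T$.
\item A soluble irreducible subgroup $H$ of $\mathrm{GL}_m(p)$ has derived length at most $2\log_2(2m)$, and has an abelian normal subgroup of $m$-bounded index.
\item If this group $H$ is generated by $q$-elements, with $q$ prime and $m<q-1$, then $H$ is abelian.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(1) is standard, (2) is due to Kov\'acs~\cite{Ko}, (3) is in~\cite{Ros}, and (4) is Thompson's theorem~\cite[5.3.11]{Gor}. For~(5), see~\cite[Theorem~3.12]{MW} and Mal'cev's theorem~\cite[15.1.4]{Rob}. For~(6), lift an absolutely irreducible constituent to a complex character $\chi$ by the Fong--Swan theorem. As $\chi(1)<q-1$, It\^o's theorem~\cite[Chapter~14]{Is} shows that $H/\ker\chi$ has a normal abelian Sylow $q$-subgroup. So $H'\leq\ker\chi$, and hence $H'=1$.
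\end{proof}

The next lemma replaces the inequality $|\cent{G/N}A|\leq|\cent GA|$. Its first part is well known.

\begin{lemma}\label{rank}
Let $A$ be a nilpotent subgroup of $G$ and let $r$ be the rank of $\cent GA$.
\begin{enumerate}
\item If $L$ is an $A$-invariant $p$-subgroup of $G$, then $\cent L{A_{p'}}$ has $(|A|,r)$-bounded rank.
\item If $N$ is a nilpotent normal subgroup of $G$, then $\cent{G/N}A$ has $(|A|,r)$-bounded rank.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(1): We may assume that $A_{p'}$ centralises $L$. Let $M$ be maximal among the abelian normal subgroups of the $p$-group $L\rtimes A_p$ contained in $L$. Then $\cent LM=M$. The socle of the $\mathbb F_pA_p$-module $\Omega_1(M)$ lies in $\cent GA$, so $\Omega_1(M)$ embeds in a free module of rank $r$. Hence $M$ has rank at most $r|A|$, and Lemma~\ref{known}(3) applies to $L/M$.

Part~(2): By Lemma~\ref{known}(1), we may first factor out the Sylow subgroups of $N$ of order coprime to $|A|$. There are at most $\ell(A)$ others, so it suffices to treat the case where $N$ is a $p$-group and $p$ divides $|A|$.

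Put $D:=\cent G{A_{p'}}$, $L:=D\cap N$ and $E/L:=\cent{D/L}{A_p}$. By Lemma~\ref{known}(1) we have $\cent{G/N}A\cong E/L$, and by Lemma~\ref{known}(2) it is enough to bound the ranks of the Sylow subgroups of $E$. A Sylow $p$-subgroup of $E$ contains $L\geq[E,A]$, so it is $A$-invariant. By part~(1) it has bounded rank, and hence so does $L$.

Let $Q$ be a Sylow $q$-subgroup of $E$, with $q\neq p$, and put $Q_0:=\cent QL$. Then $Q/Q_0$ acts faithfully on $L/\Phi(L)$, which has bounded order. Also $A$ normalises $Q_0\times L$, so $[Q_0,A]\leq Q_0\cap L=1$ and $Q_0$ has rank at most $r$. Thus $Q$ has bounded rank.
\end{proof}

We now turn to linear groups. The next three lemmas are of a familiar type; for instance, the fraction $1/4$ in the proof of Lemma~\ref{small} occurs in the study of bases of soluble groups~\cite{Se}. We include proofs in the form that we need.

\begin{lemma}\label{orbit}
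Let $B$ be an irreducible $X$-module, let $0\neq\mu\in B$ and let $T$ be a subspace of $B$. The probability that $\mu x\in T$, for $x\in X$, is at most $\dim T/\dim B$.
\end{lemma}
\begin{proof}
Choose a basis $\mu x_1,\ldots,\mu x_m$ of $B$. For each $x\in X$, at most $\dim T$ of the vectors $\mu x_ix$ lie in $T$. Now average over $x$.
\end{proof}

\begin{lemma}\label{small}
Let $q$ be a prime, let $d\geq1$ and let $M$ be an irreducible $\mathbb F_pH$-module. If $H$ is generated by $q$-elements $b$ with $|[M,b]|\leq q^d$, then $H^{(e)}$ centralises $M$, where $e=14+\lfloor4\log_2d\rfloor$.
\end{lemma}
\begin{proof}
We may assume that $H\neq1$ acts faithfully. Put $m:=\dim M$. We claim that $\dim[M,b]\geq m/4$ for one of the given generators $b$.

Suppose that $M$ is imprimitive, and write $M=M_1\oplus\cdots\oplus M_n$ with $n>1$ summands permuted primitively by $H$. Some generator $b$ permutes them non-trivially. A soluble primitive permutation group is affine, so $b$ moves at least $n/2$ summands. A cycle of length $c\geq2$ contributes at least $(c-1)\dim M_1\geq(c/2)\dim M_1$ to $\dim[M,b]$, and the claim follows.

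Suppose that $M$ is primitive. Let $Z$ be a maximal abelian normal subgroup of $H$, and let $N/Z$ be maximal among the abelian normal subgroups of $H/Z$ contained in $\cent HZ/Z$. Then $\Z N=Z$. Moreover $\cent HN=Z$, since a minimal normal subgroup of $H/Z$ inside $\cent HN/Z$ could be adjoined to $N/Z$. Starting from a generator $b\neq1$ and taking at most two commutators with elements of $N$, we therefore reach an element $z\in Z\setminus\{1\}$. It is a product of at most four conjugates of $b^{\pm1}$. As $M$ is $Z$-homogeneous, $m=\dim[M,z]\leq4\dim[M,b]$, and the claim is proved.

Hence $m\leq\log_2|M|\leq4d\log_2q$. If $m<q-1$, then $H$ is abelian by Lemma~\ref{known}(6). Otherwise $m\leq4d\log_2(m+1)\leq8d\sqrt m$, so $m\leq64d^2$ and Lemma~\ref{known}(5) completes the proof.
\end{proof}

\begin{lemma}\label{primitive}
Let $X$ be an irreducible primitive linear group over an algebraically closed field of characteristic $p$, with Brauer character $\psi$. Put $N:=\F X$ and $Q:=N/\Z N$. Then $Q$ is abelian, and the following hold.
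\begin{enumerate}
\item A subgroup of $X$ centralising every $X$-composition factor of $Q$ is metabelian.
\item If $b\in X$ is a $p'$-element, then $|\psi(b)|\leq\psi(1)\,|[Q,b]|^{-1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every abelian normal subgroup of $X$ consists of scalars. If $N$ had class $c\geq3$, then $\gamma_{c-1}(N)$ would be a non-central abelian normal subgroup. So $N$ has class at most $2$. In a soluble group, the Fitting subgroup is the intersection of the centralisers of the chief factors below it. The subgroup in~(1) therefore lies in $N$, which proves~(1).

The group $N\langle b\rangle$ has order prime to $p$, so $\psi$ restricts to the character of a unitary representation $\rho$. If $y\in N\setminus\Z N$, then $y$ is conjugate to $yz$ for some scalar $z\neq1$, and so $\psi(y)=0$. Let $T$ be the average of $\rho(b^y)$ over $y\in N$. By the Cauchy--Schwarz inequality,
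\[
|\psi(b)|^2=|\mathrm{tr}\,T|^2\leq\psi(1)\,\mathrm{tr}(T^*T)=\frac{\psi(1)}{|N|}\sum_{y\in N}\psi([b,y])\leq\psi(1)^2\,\frac{|\cent Qb|}{|Q|}.
\]
This is~(2).
\end{proof}

Finally, let $G=G_0>G_1>\cdots>G_n=1$ be a chief series and let $X\leq G$. We call the $X$-modules
\[
M_u:=G_{u-1}/(X\cap G_{u-1})G_u\qquad(1\leq u\leq n)
\]
the \textit{steps} of $X$, and we define the \textit{weight} of $b\in X$ by $w_X(b):=\prod_{u=1}^n|[M_u,b]|$. This is a class function on $X$.

\begin{lemma}\label{weight}
Let $a\in G$ and $c>0$. The probability that $a^g\in X$ and $w_X(a^g)>c$, for $g\in G$, is at most $1/c$.
\end{lemma}
\begin{proof}
Note that $M_u$ is a module for $XG_{u-1}$. Put $w_u(b):=\prod_{v\leq u}|[M_v,b]|$ if $b\in XG_u$, and $w_u(b):=0$ otherwise. The cosets of $XG_u$ in $XG_{u-1}$ form a regular orbit for $M_u$, on which $XG_{u-1}$ acts by affine maps. So an element $b\in XG_{u-1}$ fixes either none of them or a proportion $1/|[M_u,b]|$ of them.

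It follows that, for every $b\in G$, the average of $w_u(b^y)$ over $y\in XG_{u-1}$ is at most $w_{u-1}(b)$. Hence the average of $w_u(a^g)$ over $g\in G$ does not increase with $u$. As $w_0=1$, the average of $w_n(a^g)$ is at most $1$, and Markov's inequality gives the result.
\end{proof}

\section{Towers of chief factors}\label{towers}

The towers of~\cite{Tu} and~\cite{CJS} are made of subgroups. We use a variant made of normal sections, on which every subgroup of $G$ acts.

\begin{definition}\label{tower}
A sequence $(V_1,\ldots,V_t)$ of chief factors $V_i=P_i/D_i$ of $G$ is a \textit{chief tower} if there are primes $p_i$ and normal subgroups $K_i$ and $O_i$ of $G$ with the following properties.
\begin{enumerate}
\item $K_i\leq D_i<P_i\leq O_i$, and $O_i/K_i$ is a $p_i$-group.
\item $D_i/K_i=\Phi(P_i/K_i)\,[P_i/K_i,O_i/K_i]$.
\item For $i<t$, we have $O_{i+1}\leq K_i$. Moreover $K_i$ centralises $V_{i+1}$, and $P_i$ does not.
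\end{enumerate}
\end{definition}

For the rest of this section we fix a chief tower.

\begin{lemma}\label{basic}
Let $i<t$.
\begin{enumerate}
\item If $Y\unlhd O_i$ and $K_i\leq Y<P_i$, then $YD_i<P_i$.
\item We have $p_i\neq p_{i+1}$ and $\cent G{V_{i+1}}\leq\cent G{V_i}$, and $V_i$ is $G$-isomorphic to a chief factor of $G/\cent G{V_{i+1}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $YD_i=P_i$, then $P_i/Y=[P_i/Y,O_i/Y]$ by Definition~\ref{tower}(2). This is impossible in the $p_i$-group $O_i/Y$, and~(1) follows. Applying~(1) to $Y:=P_i\cap\cent G{V_{i+1}}$ gives $Y\leq D_i$, which yields the last two claims of~(2). Finally, the normal $p_i$-subgroup $P_i/K_i$ acts non-trivially on the irreducible module $V_{i+1}$, so $p_i\neq p_{i+1}$.
\end{proof}

We now choose non-zero vectors $\lambda_j$ in the dual modules $V_j^*$, starting from an arbitrary $\lambda_t$. Suppose that $j\geq2$ and that $\lambda_j$ has been chosen. Extend the scalars of $V_j^*$ to an algebraic closure of $\mathbb F_{p_j}$, and decompose the resulting module in three stages, each time keeping a summand in which $\lambda_j$ has a non-zero component:
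\begin{itemize}
\item $U_j$ is an irreducible $G$-summand;
\item $W_j$ is a homogeneous component of $U_j$ for $O_{j-1}$;
\item $B_j$ is a member of a system of imprimitivity of $W_j$ (for the stabiliser of $W_j$) which cannot be refined.
\end{itemize}
Let $X_j$ be the stabiliser of $B_j$ in $G$. Then $B_j$ is an irreducible primitive $X_j$-module, and $U_j$ is induced from it. Let $\mu_j\neq0$ be the component of $\lambda_j$ in $B_j$. An element of $X_j$ fixing $\lambda_j$ also fixes $\mu_j$.

The normal subgroup $P_{j-1}$ does not centralise $V_j$, so it does not centralise $W_j$. By Lemma~\ref{basic}(1) we can choose $0\neq\lambda_{j-1}\in V_{j-1}^*$ such that
\begin{equation}\label{flag}
\lambda_{j-1}\textrm{ vanishes on }\cent{P_{j-1}}{W_j}D_{j-1}/D_{j-1}.
\end{equation}
This completes the construction.

We also fix a chief series of $G$ passing through all the $O_i$ and $K_i$. A step $M_u$ of a subgroup of $G$ is \textit{of level} $i$ if $O_i\geq G_{u-1}>G_u\geq K_i$. A step has at most one level, and the steps of level $i$ are $p_i$-groups.

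\begin{lemma}\label{lift}
Let $S\unlhd X\leq G$, let $i<t$, and let $x\in S$ be a $p_i'$-element centralising all steps of $X$ of level $i$. Suppose that either $S'$ centralises $B_{i+1}$, or all $p_{i+1}'$-elements of $S'$ fix $\lambda_{i+1}$. Then $x$ fixes $\lambda_i$.
\end{lemma}
\begin{proof}
Use bars for images modulo $K_i$. If $M_u$ has level $i$, then Lemma~\ref{known}(1) gives
\[
\overline{G_{u-1}}=\cent{\overline{G_{u-1}}}x\;\overline{G_u}\;\overline{X\cap G_{u-1}}.
\]
Working upwards from $K_i$, we obtain $\overline{O_i}=\cent{\overline{O_i}}x\,\overline{X\cap O_i}$. If $c$ lies in the first factor and $y$ in the second, then $[cy,x]=[y,x]\in\overline S$. Hence the normal subgroup $L:=[\overline{O_i},x]$ of $\overline{O_i}$ lies in $\overline S$, and so $L=[L,x]\leq\overline{S'}$.

Recall that $K_i$ centralises $V_{i+1}$. In the first case, $L$ centralises $B_{i+1}\leq W_{i+1}$. In the second case, every element of $L$ is the image of a $p_i$-element of $S'$. As $p_i\neq p_{i+1}$, the group $L$ fixes $\lambda_{i+1}$, and hence also its component in $W_{i+1}$.

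In both cases $L$ has a non-zero fixed vector in the homogeneous $O_i$-module $W_{i+1}$. Since $L\unlhd\overline{O_i}$, it centralises $W_{i+1}$. Thus $[P_i,x]\leq\cent{P_i}{W_{i+1}}$, and $x$ fixes $\lambda_i$ by~\eqref{flag}.
\end{proof}

From now on, $A$ is a nilpotent subgroup of $G$, $\ell:=\ell(A)$, and $d$, $e$, $\kappa$ are as in~\eqref{constants}. For $j\geq2$, let $Q_j$ be the group $Q$ of Lemma~\ref{primitive} for the linear group induced by $X_j$ on $B_j$.

\begin{definition}
Let $j\geq2$ and let $q$ be a prime. A $q$-element $b$ is \textit{$j$-tame} if
\[
b\in X_j,\qquad w_{X_j}(b)\leq q^d\qquad\textrm{and}\qquad|[Q_j,b]|\leq q^d.
\]
\end{definition}

The set of $j$-tame elements is invariant under conjugation by $X_j$. The next lemma is the heart of the argument.

\begin{lemma}\label{tame}
Let $b$ be a $j$-tame $q$-element. There are at most $\kappa$ indices $i<j$ such that $p_i\neq q$ and $b$ moves $\lambda_i$.
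\end{lemma}
\begin{proof}
Put $X:=X_j$, and let $H$ be the normal closure of $b$ in $X$. Let $M$ be an $X$-composition factor of $Q_j$ or of a step of $X$. Then $|[M,b^x]|\leq q^d$ for every $x\in X$. By Clifford's theorem and Lemma~\ref{small}, $H^{(e)}$ centralises $M$. By Lemma~\ref{primitive}(1), the group $C:=H^{(e+2)}$ centralises $B_j$.

Let $\mathcal P(n,i)$ be the statement that all $p_i'$-elements of $H^{(n)}$ fix $\lambda_i$. A $p_i'$-element of $C$ centralises the composition factors of each step of level $i$, and hence the step itself. Applying Lemma~\ref{lift} with $S:=C$ for $i=j-1,j-2,\ldots,1$ in turn, we find that
\begin{equation}\label{deep}
\mathcal P(e+2,i)\textrm{ holds for every }i<j.
\end{equation}

Call a level \textit{active} if $b$ acts non-trivially on some step of $X$ of that level. A $q$-element acting non-trivially on a step $M_u$ satisfies $|[M_u,b]|\geq q$. As $w_X(b)\leq q^d$, at most $d$ levels are active. If a level $m<j$ is not active, then $H$ centralises all steps of level $m$, and Lemma~\ref{lift} with $S:=H^{(n)}$ shows that
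\begin{equation}\label{up}
\mathcal P(n+1,m+1)\textrm{ implies }\mathcal P(n,m).
\end{equation}

Suppose that $i+e+2<j$ and that none of the levels $i,i+1,\ldots,i+e+1$ is active. By~\eqref{deep}, $\mathcal P(e+2,i+e+2)$ holds, and $e+2$ applications of~\eqref{up} give $\mathcal P(0,i)$. So $b$ fixes $\lambda_i$ provided that $p_i\neq q$. The number of indices $i<j$ not covered by this argument is at most $(e+2)+d(e+2)=\kappa$.
\end{proof}

For $g\in G$, let $J(g)$ be the set of indices $j\in\{2,\ldots,t\}$ such that some $j$-tame $p_j'$-element of $A^g$ moves $\lambda_j$. We bound its size by sorting and deleting terms.

\begin{lemma}\label{count}
For every $g\in G$, we have $|J(g)|\leq\ell(\kappa+1)$.
\end{lemma}
\begin{proof}
For each $j\in J(g)$ choose an element $b_j$ as in the definition. It has prime power order. Given a prime $q$, let $J_q$ be the set of $j\in J(g)$ such that $b_j$ is a $q$-element. Then $p_j\neq q$ for all $j\in J_q$.

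Select the largest $j\in J_q$, and delete from $J_q$ this index and all $i<j$ such that $b_j$ moves $\lambda_i$. By Lemma~\ref{tame}, at most $\kappa+1$ indices are deleted. Repeating until nothing is left, we select indices $j_1>\cdots>j_m$ with $|J_q|\leq m(\kappa+1)$.

For each $s$, the elements $b_{j_1},\ldots,b_{j_{s-1}}$ fix $\lambda_{j_s}$, whereas $b_{j_s}$ moves it. Hence
\[
1<\langle b_{j_1}\rangle<\langle b_{j_1},b_{j_2}\rangle<\cdots<\langle b_{j_1},\ldots,b_{j_m}\rangle\leq A_q^g,
\]
and so $m\leq\ell(A_q)$. Summing over $q$ gives the result.
\end{proof}

\section{Fixed points: Proof of Theorem~\ref{thrmC}}\label{sectionC}

We keep the notation of Section~\ref{towers}.

\begin{lemma}\label{average}
Let $j\geq2$, and suppose that $j\notin J(g)$ for at least half of the elements $g\in G$. Then $\dim\cent{V_j}{A_{p_j'}}\geq\dim V_j/(4|A|)$.
\end{lemma}
\begin{proof}
We omit the subscript $j$ from $V_j$, $U_j$, $B_j$, $X_j$, $Q_j$ and $\mu_j$. Put $E:=A_{p_j'}$ and $E_g:=X\cap E^g$, and let $\psi$ be the Brauer character of $B$. Since $E$ is a $p_j'$-group, its fixed spaces on $V$ and on $V^*$ have the same dimension. After extending scalars, $V^*$ is a sum of Galois conjugates of $U$. Thus Mackey's formula gives
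\begin{equation}\label{mackey}
|E|\,\frac{\dim\cent VE}{\dim V}=|E|\,\frac{\dim\cent UE}{\dim U}=\frac1{|G|}\sum_{g\in G}\frac{|E_g|\dim\cent B{E_g}}{\dim B}.
\end{equation}

Let $L_g$ be the subgroup generated by the $j$-tame elements of $E_g$. It is normal in $E_g$. Call $g$ \textit{heavy} if, for some prime $q$, the group $E_g$ contains a $q$-element $b$ with $w_X(b)>q^d$. By Lemma~\ref{weight}, the probability that $g$ is heavy is at most
\[
\sum_q|A_q|\,q^{-d}\leq\sum_qq^{-8}<\frac18,
\]
where the sums run over primes.

Suppose that $g$ is not heavy. Let $b\in E_g\setminus L_g$, and let $q$ be the largest prime dividing the order of $bL_g$. The $q$-part $b_q$ of $b$ is not in $L_g$, so it is not $j$-tame. Therefore $|[Q,b]|\geq|[Q,b_q]|>q^d$, and Lemma~\ref{primitive}(2) yields $|\psi(b)|\leq q^{-d/2}\psi(1)$.

The cosets $bL_g$ giving a fixed prime $q$ lie in the Hall subgroup of the nilpotent group $E_g/L_g$ for the primes not exceeding $q$. So there are at most $q^\ell$ of them. Since $d/2=\ell+4$ and $\sum_qq^{-4}<1/8$, we get
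\[
|E_g|\dim\cent B{E_g}=\sum_{b\in E_g}\psi(b)\geq|L_g|\Bigl(\dim\cent B{L_g}-\frac{\dim B}8\Bigr).
\]
The left-hand side is non-negative, so the factor $|L_g|$ can be dropped. Bounding the terms with $g$ heavy by zero, we see that~\eqref{mackey} is at least
\begin{equation}\label{lower}
\frac1{|G|}\sum_{g\in G}\frac{\dim\cent B{L_g}}{\dim B}-\frac18-\frac18.
\end{equation}

For $x\in X$ we have $L_{gx}=L_g^x$, and this group fixes $\mu$ if and only if $\mu x^{-1}\in\cent B{L_g}$. By Lemma~\ref{orbit}, the average in~\eqref{lower} is therefore at least the probability that $L_g$ fixes $\mu$. If $j\notin J(g)$, then $L_g$ fixes $\lambda_j$ and hence $\mu$. So this probability is at least $1/2$, and~\eqref{mackey} is at least $1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thrmC}$]
By Lemma~\ref{count}, at most $2\ell(\kappa+1)$ indices belong to $J(g)$ for more than half of the elements $g\in G$. Lemma~\ref{average} applies to every other index $j\geq2$. Counting also $j=1$, there are at most $2\ell(\kappa+1)+1=k(\ell)-3$ exceptions.
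\end{proof}

\section{Small centralisers: Proofs of Theorems~\ref{thrmA} and~\ref{thrmB} and Corollary~\ref{cor}}\label{sectionB}

We first construct chief towers. For each $m\geq1$ and each prime $p$, fix a critical subgroup $T_{m,p}$ of $\OO p{G/\FF{m-1}G}$, as in Lemma~\ref{known}(4).

\begin{lemma}\label{exist}
Let $k\geq1$ and let $N\unlhd G$ with $N\nleq\FF kG$. Then $G$ has a chief tower $(V_1,\ldots,V_k)$ such that $V_i$ is a section of $T_{k-i+1,p_i}$ and $N$ centralises none of the $V_i$.
\end{lemma}
\begin{proof}
Put $K_i:=\FF{k-i}G$ for $0\leq i\leq k$. Choose $P_0\unlhd G$ with $K_0<P_0\leq NK_0$ and $P_0/K_0$ of prime power order. Suppose that $1\leq i\leq k$ and that we have $P_{i-1}\unlhd G$ with $P_{i-1}/K_{i-1}$ a non-trivial $q$-group.

Work in $\overline G:=G/K_i$, whose Fitting subgroup is $F:=K_{i-1}/K_i$. Write $\overline{P_{i-1}}=RF$, with $R$ a Sylow $q$-subgroup. As $RF$ is normal and properly contains $F$, it is not nilpotent. So $R$ acts non-trivially on $O:=\OO p{\overline G}$ for some prime $p\neq q$, and hence on $T_{k-i+1,p}$.

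Let $P$ be minimal among the normal subgroups of $\overline G$ that lie in $T_{k-i+1,p}$ and are not centralised by $R$. Put $D:=\Phi(P)[P,O]$. Then $R$ centralises $D$, so it does not centralise $P/D$. Since $F$ centralises $P/D$, the subgroup $[P/D,R]=[P/D,RF]$ is $G$-invariant, and it equals $P/D$ by the minimality of $P$. Thus $R$ has no non-trivial fixed point on $P/D$. By minimality again, $R$ centralises every proper submodule, so $P/D$ is irreducible.

Put $p_i:=p$, and let $O_i$, $P_i$, $D_i$ be the preimages of $O$, $P$, $D$ in $G$. Then $O_i\leq K_{i-1}$, and $V_i:=P_i/D_i$ is centralised by $K_{i-1}$ but not by $P_{i-1}$. This defines a chief tower. As $P_0\leq NK_0$, the group $N$ does not centralise $V_1$. By Lemma~\ref{basic}(2), it centralises no $V_i$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thrmB}$]
The centraliser of $A$ in $G\rtimes A$ is $\cent GA\times\Z A$, of rank at most $r+\ell(A)$, and $\FF iG=G\cap\FF i{G\rtimes A}$ for all $i$. So we may assume that $A$ is a subgroup of $G$, acting by conjugation. Put $k:=k(\ell(A))$. In this proof, ``bounded'' means $(|A|,r)$-bounded.

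By repeated use of Lemma~\ref{rank}, there is a bounded number $s$ such that the centraliser of $A_{p'}$ in $\OO p{G/\FF{m-1}G}$ has rank at most $s$, for all $m\leq k$ and all primes $p$. By Lemma~\ref{known}(1), the fixed space of $A_{p'}$ on any $G$-invariant elementary abelian section of this group has dimension at most $s$.

Call a chief factor $V$ of $G$ \textit{rich} if it is a section of some $T_{m,p}$ with $m\leq k$, and $\dim\cent V{A_{p'}}\geq\dim V/(4|A|)$. In this case $\dim V\leq4|A|s$. By Lemma~\ref{known}(5), there is a bounded number $c$ such that $G/\cent GV$ has an abelian normal subgroup of index at most $c$ whenever $V$ is rich.

Every chief factor of $G$ within $T:=T_{m,p}$ is $G$-isomorphic to a composition factor of $T/\Z T$ or of $\Omega_1(\Z T)$. The dimension of the fixed space of $A_{p'}$ is additive along a composition series, and it is positive on a rich factor. So $T$ involves at most $2s$ rich factors up to $G$-isomorphism. Hence there are at most $2skc$ isomorphism classes of rich factors of order at most $c$, and the intersection $N$ of their centralisers has bounded index in $G$. It remains to show that $N\leq\FF kG$.

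Suppose not, and let $(V_1,\ldots,V_k)$ be the chief tower given by Lemma~\ref{exist}. By Theorem~\ref{thrmC}, at least three of its terms are rich. So there are rich terms $V_i$ and $V_j$ with $i\leq j-2$.

By Lemma~\ref{basic}(2), $V_{j-1}$ is $G$-isomorphic to a chief factor of $G/\cent G{V_j}$, and so it is centralised by every abelian normal subgroup of this quotient. Therefore $|G:\cent G{V_{j-1}}|\leq c$. By Lemma~\ref{basic}(2) again, $V_i$ is isomorphic to a section of $G/\cent G{V_{j-1}}$, whence $|V_i|\leq c$. But then $N$ centralises $V_i$, contrary to Lemma~\ref{exist}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thrmA}$]
The rank of $\cent GA$ is at most $\log_2|\cent GA|$, and $h(G)\leq k+\log_2|G:\FF kG|$ for every $k$. Now apply Theorem~\ref{thrmB}.
\end{proof}

The next two examples show that the hypotheses cannot be weakened in the obvious ways. The first is a simple instance of the phenomenon found in~\cite{BeHa}.

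\begin{example}\label{ex1}
Let $H\neq1$ be any group, let $V$ be the regular $\mathbb F_3H$-module, and let $G:=V\rtimes H$. Let $\alpha$ be conjugation by the basis vector $1\in V$. Then $\alpha$ has order $3$ and $\cent G\alpha=V$ is abelian, whereas $h(G)\geq h(H)$ is arbitrarily large. So in Theorem~\ref{thrmB} the rank of $\cent GA$ cannot be replaced by its Fitting height or by its derived length.

Let $\beta$ be the automorphism of $G$ inverting $V$ and centralising $H$. Then $\langle\alpha,\beta\rangle$ is dihedral of order $6$ and has no non-trivial fixed point on $G$. So nilpotency is needed in Theorem~\ref{thrmA}.
\end{example}

\begin{example}\label{ex2}
By a construction of Gross~\cite{Gr}, a non-trivial nilpotent group $A$ acts without fixed points on some group $H$ with $h(H)=\ell(A)$. It then acts without fixed points on each direct power $G$ of $H$, and $|G:\FF{\ell(A)-1}G|$ is unbounded. So Theorem~\ref{thrmB} fails with $\ell(A)-1$ in place of $k(\ell(A))$.
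\end{example}

\begin{proof}[Proof of Corollary~$\ref{cor}$]
The group $G$ is locally finite. Put $k:=k(\ell(A))$. By Theorem~\ref{thrmB}, there is a number $f$ such that $|H:\FF kH|\leq f$ for every finite subgroup $H$ containing $A$. So the finite set of chains $1=H_0\leq\cdots\leq H_k$ of normal subgroups of $H$, with nilpotent factors and $|H:H_k|\leq f$, is not empty.

Under intersection with subgroups, these sets form an inverse system, and its inverse limit is non-empty. Taking unions along an element of the limit, we obtain normal subgroups $1=N_0\leq\cdots\leq N_k$ of $G$ with locally nilpotent factors and $|G:N_k|\leq f$.
\end{proof}

\end{document}
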